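# Feedback capacity of the Gaussian multiple-access channel with unequal powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three or more users, the feedback sum capacity of the Gaussian multiple-access channel has been known only for equal powers. We give an explicit formula for unequal powers. It is exact whenever the total power is at least the noise power and no user holds more than an inverse-polylogarithmic share of it. It is also exact near equal powers, at high SNR under a sharp condition on the power ratios, and on an explicit three-user region. For all powers and any number of users it is correct to within 1/12 nat. For every power vector we also determine an open piece of the boundary of the capacity region. The codes use the concatenation idea of Lapidoth and Wigger, with feedback filters obtained by uniformizing algebraic curves.

## 1. Problem and results

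Consider the channel
$$Y_i=X_{1,i}+\dots+X_{K,i}+Z_i$$
with i.i.d. standard normal noise. The messages $W_k$ are independent and uniform. User $k$ sends $X_{k,i}=f_{k,i}(W_k,Y^{i-1})$, subject to $\frac1n\sum_i\mathbb E X_{k,i}^2\le P_k$, where $P_k>0$. Channel gains can be absorbed into the powers.

Let $\mathcal C(\mathbf P)$ be the capacity region in nats and $C_{\rm sum}(\mathbf P)$ the sum capacity. Write $P=\sum P_k$ and $R=\sum R_k$.

### Previous results

- Ozarow [2] determined $\mathcal C$ for $K=2$.
- For equal powers, Kramer [3] gave a linear code and proved that it is sum-rate optimal at high SNR. Ardestanizadeh, Wigger, Kim and Javidi [4] proved it optimal among linear codes.
- Sula, Gastpar and Kramer [5] proved that Kramer's code achieves the equal-power sum capacity at every SNR. They used dependence balance [6, 7], and also gave upper bounds for unequal powers.
- For general powers, feedback multiplies the sum capacity by at most 2 (Thomas [8]), and in fact by at most about 1.54 (Kramer [9]).
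- Gohari and Kramer [10] generalized the dependence-balance bounds. They ask whether such bounds give capacity points for asymmetric gains and powers.

To my knowledge, the sum capacity was not known for any unequal power vector with $K\ge3$.

### New results

For $\kappa>0$ define $R_k^*$ by
$$e^{2R_k^*}=\frac{1+\sqrt{1+4P_k/\kappa^2}}2 .\tag{1}$$
Choose the unique $\kappa$ for which
$$2\sinh\sum_kR_k^*=\kappa\sum_k(e^{2R_k^*}-1),$$
and set $C^*(\mathbf P)=\sum_kR_k^*$.

**Theorem 1 (sum capacity).** For every $K\ge2$ and every $\mathbf P$,
$$C^*-\tfrac1{12}\le C_{\rm sum}\le C^*.$$
For $K\ge3$, the equality $C_{\rm sum}=C^*$ holds in each of the following cases.

**(a) Many users.** $P\ge1$ and $\max_kP_k\le cP/\ln^4(1+P)$, where $c>0$ is an absolute constant. In particular, this covers all power vectors with entries in a fixed compact subinterval of $(0,\infty)$, once $K$ is large enough.

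**(b) Nearly equal powers.** $\mathbf P$ lies in a suitable open neighbourhood of the ray $\{(p,\dots,p):p>0\}$.

**(c) High SNR.** $\mathbf P=\lambda\mathbf p$, where $p_1=\max_kp_k$,
$$p_1^{1/4}<\sum_{k\ge2}p_k^{1/4},$$
and $\lambda\ge\lambda_0(\mathbf p)$. If instead $p_1^{1/4}>\sum_{k\ge2}p_k^{1/4}$, then $C_{\rm sum}<C^*$ for all large $\lambda$.

**(d) Three users.** $K=3$, $P_1=\max_kP_k$, and
$$\kappa\,(e^{R_1^*}-e^{R_2^*}-e^{R_3^*}+3)<1+e^{-C^*}.$$

For example, (d) gives $C_{\rm sum}(578/9,\,578/9,\,289/27)=\ln18$. Here $\kappa=17/18$ and $(e^{R_k^*})=(3,3,2)$.

Next put $g_k(x)=\sqrt{P_k(1-e^{-2x})}$, and let $\mathcal O$ be the set of $\mathbf R\ge0$ with
$$2\sinh R\le\sum_kg_k(R_k).\tag{2}$$
Call $\mathbf R$ *tight* if its entries are positive and (2) is an equality. Define its *weights* by
$$m_k=\sqrt{P_k/(e^{2R_k}-1)}.$$
Tightness then reads $\sum_km_k\sinh R_k=\sinh R$.

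**Theorem 2 (capacity region).** For every $K\ge2$ and every $\mathbf P$, we have $\mathcal C\subseteq\mathcal O$. There is a tight point $\mathbf R^\circ$ whose weights are all equal. It is achievable, and so lies on the boundary of $\mathcal C$. If $K\ge3$, then $\mathcal C$ and $\mathcal O$ coincide in a neighbourhood of $\mathbf R^\circ$.

Inequality (2) is a closed-form bound of dependence-balance type. We give a short direct proof and do not claim that it is stronger than the bounds of [5, 10]. The main contribution is achievability.

### Method

Lapidoth and Wigger [1] wrap an ordinary outer code around a finite linear feedback code, in order to cope with noisy feedback for two users. Their inner code need not send estimation errors or drive any error to zero. It only has to create a good memoryless channel.

We use this freedom, with vector-valued outer symbols as in [11], to design the feedback filters separately from the messages. The outer symbols are injected at vanishing amplitude, and the design problem reduces to one polynomial identity among all-pass filters. The all-pass view of feedback coding is familiar from Elia [12] and Kim [13].

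## 2. The converse

**Proposition 3.** We have $\mathcal C\subseteq\mathcal O$. If a tight point belongs to $\mathcal C$, then
$$\sqrt{P_1}\,e^{-R_1}\le1+\sum_{k\ge2}\sqrt{P_k}\,e^{-R_k}.\tag{3}$$

*Proof.* Take codes with rates tending to $\mathbf R$ and error probability tending to zero. Let $J$ be an independent uniform time index and put $\mathcal F=(J,Y^{J-1})$. Write $X_k,Y,Z$ for the symbols at time $J$, and $S=\sum_kX_k$.

Given $\mathcal F$, the output $Y$ is a finite mixture of unit-variance Gaussians. Let $f$ be its density and $F$ its distribution function. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put
$$\psi=\Phi^{-1}\circ F,\qquad G=\psi(Y).$$
Then $G$ is standard normal and independent of $\mathcal F$.

The function $\mathcal I=\varphi\circ\Phi^{-1}$ is concave, because $\mathcal I''=-1/\mathcal I$. Hence
$$f(y)=\mathbb E[\mathcal I(\Phi(y-S))\mid\mathcal F]\le\mathcal I(F(y))=\varphi(\psi(y)).$$
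Thus $0<\psi'\le1$, a one-dimensional instance of Caffarelli's contraction principle [14]. So
$$L:=-\ln\psi'(Y)=\ln\varphi(G)-\ln f(Y)\ge0.$$
By Fano's inequality and the entropy bound on the messages,
$$\mathbb EL=h(Y|\mathcal F)-h(Z)=\tfrac1nI(W_1,\dots,W_K;Y^n)\to R .$$

Given $\mathcal F$, the function $\psi(y)-y$ is bounded. Gaussian integration by parts in $G$ gives $\mathbb E[YG]=\mathbb Ee^L$. Integration by parts in $Z$ gives $\mathbb E[ZG]=\mathbb Ee^{-L}$.

Let $U_k=\mathbb E[G\mid W_k,\mathcal F]$. The Gaussian maximum-entropy bound gives
$$R_k+o(1)\ge\tfrac1nI(W_k;Y^n)=h(G)-h(G|W_k,\mathcal F)\ge-\tfrac12\ln(1-\mathbb EU_k^2).$$
Now $\sinh$ is convex on $[0,\infty)$, and $X_k$ is a function of $(W_k,\mathcal F)$. By Jensen and Cauchy–Schwarz,
$$2\sinh\mathbb EL\le2\,\mathbb E\sinh L=\mathbb E[SG]=\sum_k\mathbb E[X_kU_k]\le\sum_kg_k(R_k)+o(1).\tag{4}$$
This proves (2).

Suppose that $\mathbf R$ is tight, so both inequalities in (4) are asymptotic equalities. The second one gives
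$$\mathbb EX_k^2\to P_k,\qquad\mathbb E[X_kG]\to g_k(R_k),\qquad X_k-c_kU_k\to0\text{ in }L^2$$
for constants $c_k$. Since $\mathbb EU_k^4\le3$ and $\mathbb E[U_k|\mathcal F]=0$, the variables $Y^2$ are uniformly integrable and $\mathbb E[Y|\mathcal F]\to0$ in $L^2$.

The first one gives $\mathbb E\,d(L)\to0$, where $d(x)=\sinh x-\sinh R-(x-R)\cosh R$. On $[0,\infty)$ this function is positive except at $R$, and it grows like $e^x/2$. Therefore $e^L\to e^R$ in $L^1$.

Apply the Gaussian Poincaré inequality $\mathbb E|u(G)-\mathbb Eu(G)|\le\sqrt{\pi/2}\,\mathbb E|u'(G)|$, conditionally on $\mathcal F$, to $u(x)=\psi^{-1}(x)-e^Rx$. It gives $Y-e^RG\to0$ in $L^1$, and hence in $L^2$ by uniform integrability.

So the components of $X_1,\dots,X_K,Z$ orthogonal to $G$ have a sum tending to zero. Their norms tend to $\sqrt{P_k}e^{-R_k}$ for $X_k$ and are at most 1 for $Z$. The triangle inequality gives (3). ∎

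## 3. Concatenated codes from inner functions

In Sections 3–5, $\mathbf R$ is tight. Put
$$r_k=e^{-R_k},\qquad\mathbf r=(r_1,\dots,r_K),\qquad r=e^{-R}.$$
By tightness we may define
$$m_0=\sum_{k=1}^Km_kr_k-r=\sum_{k=1}^K\frac{m_k}{r_k}-\frac1r.$$
Sums over users never include the index 0.

For $z\in\mathbb C^K$, write $\tau=\prod_kz_k$ and $\hat z_k=\prod_{j\ne k}z_j$. The point $z=\mathbf r$ satisfies
$$\sum_km_k\hat z_k=1+m_0\tau.\tag{$\star$}$$

An *inner function* is a bounded holomorphic function on the unit disc $\mathbb D$ whose radial limits have modulus 1 almost everywhere.

**Proposition 4.** Suppose inner functions $\theta_1,\dots,\theta_K$ with $\theta_k(0)=r_k$ satisfy $(\star)$ identically. Then $\mathbf R\in\mathcal C(\mathbf P)$.

*Proof.* Pair the real channel uses to obtain a complex channel with unit noise variance and powers $P_k$.

Let $T_k$ be the $n\times n$ lower-triangular Toeplitz matrix of Taylor coefficients of $\theta_k$. These matrices are commuting contractions, and $T_k$ has diagonal $r_k$. For a set $A$ of users put $T_A=\prod_{k\in A}T_k$. Let $T$ be the full product and $\hat T_k=TT_k^{-1}$. Toeplitz truncation respects products, so $(\star)$ gives
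$$\sum_km_k\hat T_k=I+m_0T,\qquad\sum_km_kT_k^{-1}=T^{-1}+m_0I.\tag{5}$$

*Inner code.* Fix $\delta>0$. Given an outer symbol $\xi_k\in\mathbb C^n$, user $k$ sends the block
$$X_k=\delta T_k^{-1}\xi_k+rm_k(r_k^{-1}I-T_k^{-1})Y.$$
The matrix multiplying $Y$ is strictly lower triangular, so the rule is causal. By (5), these feedback matrices sum to $I-rT^{-1}$. The receiver can therefore form
$$Y':=rT^{-1}Y=\delta\sum_kT_k^{-1}\xi_k+Z.\tag{6}$$
Across blocks, (6) is a memoryless vector multiple-access channel. On it we use an outer code without feedback, with average energy at most $n$ per outer symbol.

*Power.* We have
$$X_k=\delta T_k^{-1}\xi_k+m_k\hat T_k(r_k^{-1}T_k-I)Y'.$$
The contribution of $Z$ has expected energy at most
$$nm_k^2\|\theta_k/r_k-1\|_{H^2}^2=nm_k^2(r_k^{-2}-1)=nP_k.$$
The coefficient of each $\delta\xi_j$ has operator norm bounded independently of $n$. For $j\ne k$ this holds because $\hat T_kT_j^{-1}$ is a contraction. For $j=k$ it follows from the identity
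$$(I-m_k\hat T_k)T_k^{-1}=\sum_{j\ne k}m_j\hat T_jT_k^{-1}-m_0\hat T_k.$$
So user $k$ has power at most $(\sqrt{P_k}+O(\delta))^2$, uniformly in $n$.

*Rates.* With standard complex Gaussian inputs, the multiple-access coding theorem for (6) allows each set $A$ a total of $\ln\det\Lambda_A$ nats per block, where
$$\Lambda_A=I+\delta^2\sum_{k\in A}T_k^{-1}(T_k^{-1})^*.$$
Multiplying the second identity in (5) by $T_{A^c}$ gives
$$T_A^{-1}=\sum_{k\in A}T_k^{-1}(m_kT_{A^c})+\Big(\sum_{k\notin A}m_kT_{A^c\setminus\{k\}}-m_0T_{A^c}\Big).$$
All matrices in parentheses are bounded uniformly in $n$. By Cauchy–Schwarz,
$$T_A^{-1}(T_A^{-1})^*\preceq C_\delta\Lambda_A$$
for some $C_\delta\ge1$ independent of $n$. Also $\Lambda_A\succeq I$.

Let $s_i\in(0,1]$ be the singular values of $T_A$. Use monotonicity of eigenvalues and the inequality $\min(\ln s^{-2},\ln C_\delta)\le C_\delta(1-s^2)$ to get
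$$\ln\det\Lambda_A\ge\sum_i\ln\max(1,s_i^{-2}/C_\delta)\ge2n\sum_{k\in A}R_k-C_\delta\big(n-\|T_A\|_F^2\big).$$
If $c_j$ are the Taylor coefficients of the inner function $\prod_{k\in A}\theta_k$, then
$$\|T_A\|_F^2=\sum_{j<n}(n-j)|c_j|^2=n-o(n).$$

A block occupies $2n$ real channel uses. Letting $n\to\infty$ shows that $\mathbf R$ is in the capacity region for powers $P_k+O(\delta)$. Staying silent for a fraction $O(\delta)$ of the time restores the original constraints. Finally let $\delta\to0$. ∎

## 4. Inner functions from algebraic curves

Let $\Omega=\{z\in\overline{\mathbb D}^K:|\tau|<1\}$. This is the closed polydisc with the torus removed. We look for curves that leave the polydisc only through the torus, like the distinguished varieties of Agler and McCarthy [15].

**Lemma 5.** Let $\Gamma\subset\mathbb C^K$ be defined by $K-1$ polynomial equations. Suppose that

1. $\mathbf r\in\Gamma$, and $(\star)$ holds on $\Gamma$;
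2. every path in $\Gamma\cap\Omega$ starting at $\mathbf r$ stays in $\mathbb D^K$.

Then $\mathbf R\in\mathcal C(\mathbf P)$.

*Proof.* Every component of $\Gamma$ has positive dimension, so $\Gamma$ contains an irreducible algebraic curve through $\mathbf r$. Let $\nu$ be its normalization map, which is proper and has finite fibres. Let $\Sigma$ be a component of $\nu^{-1}(\mathbb D^K)$ containing a preimage of $\mathbf r$.

The Riemann surface $\Sigma$ carries a nonconstant bounded holomorphic function. By uniformization there is a holomorphic covering $\pi:\mathbb D\to\Sigma$ with $\nu(\pi(0))=\mathbf r$. Put $\theta=\nu\circ\pi$.

By Fatou's theorem, $\theta$ has a limit $z$ along almost every radius. Suppose such a limit is not on the torus. Then $z\in\Gamma\cap\Omega$, and condition 2 gives $z\in\mathbb D^K$. Since $\nu$ is proper with finite fibres, the image of the radius under $\pi$ converges to a point of $\Sigma$. A covering lifts convergent paths to convergent paths, so the radius converges inside $\mathbb D$. This is absurd.

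Hence every $\theta_k$ is inner, and Proposition 4 applies. ∎

We need some notation to verify condition 2. For $z\in\Omega$ put
$$a_k(z)=\frac{z_k(1-|\hat z_k|^2)}{1-|\tau|^2},\qquad b_k(z)=\frac{\hat z_k(1-|z_k|^2)}{1-|\tau|^2}.$$
Then
$$z_k=a_k+\tau\bar b_k,\qquad\hat z_k=b_k+\tau\bar a_k,\qquad\sum_k|b_k|\le1.\tag{7}$$
For the inequality, write $|z_k|=e^{-x_k}$. Then $|b_k|=\sinh x_k/\sinh\sum_jx_j$, and $\sinh$ is superadditive. Zero coordinates follow by continuity.

Let $a_k^\circ,b_k^\circ>0$ be the values at $\mathbf r$. Tightness gives $\sum m_kb_k^\circ=1$ and $\sum m_ka_k^\circ=m_0$. Define
$$u_k=\hat z_k-b_k^\circ-a_k^\circ\tau,\qquad v_k=z_k-a_k^\circ-b_k^\circ\tau.$$
These polynomials vanish at $\mathbf r$, and $(\star)$ is the equation $\sum m_ku_k=0$. Direct substitution shows
$$u_k-\tau\bar v_k=(1-|\tau|^2)(b_k-b_k^\circ),\qquad v_k-\tau\bar u_k=(1-|\tau|^2)(a_k-a_k^\circ).\tag{8}$$

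For a polynomial $f$ of degree at most $K$, let $f^\#(t)=t^K\overline{f(1/\bar t)}$. Put
$$F_z(t)=\prod_k(t+z_k),\qquad H_z=\frac{F_z-\tau F_z^\#}{1-|\tau|^2}.$$
This is the classical Schur–Cohn transform. We use three immediate facts.

- $F_z=H_z+\tau H_z^\#$.
- $H_z$ is monic and vanishes at 0. Its coefficients of $t$ and $t^{K-1}$ are $\sum b_k$ and $\sum a_k$.
- If $|z_k|=1$, then $H_z(-z_k)=0$.

## 5. Three families of curves

### 5.1 Nearly equal weights

Here $\|\cdot\|$ is the Euclidean norm.

**Proposition 6.** A tight point with equal weights is achievable. More generally, suppose $m_k\propto1+\varepsilon_k$ with real $\varepsilon_k$. Let $Q$ be a polynomial with $Q(0)=0$, $Q'(0)=1$ and $\deg Q\le K-2$. Put $M=\max_{|t|=1}|Q/F_{\mathbf r}|$. If
$$40\,M\,\|\varepsilon\|\,R\le1-r,\tag{9}$$
then $\mathbf R\in\mathcal C(\mathbf P)$.

*Proof.* Write $H=H_{\mathbf r}$. On the unit circle $|F_{\mathbf r}^\#|=|F_{\mathbf r}|$, so
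$$\tfrac12|F_{\mathbf r}|\le|H|\le|F_{\mathbf r}|/(1-r).$$
Define $\Gamma$ by the following identity of polynomials in $t$:
$$F_z=H+\tau H^\#-\Big(\sum_k\varepsilon_ku_k\Big)Q-\Big(\sum_k\varepsilon_kv_k\Big)Q^\#.\tag{10}$$
For equal weights take $\varepsilon=0$, in which case $Q$ is not needed.

The coefficients of $t^0$ and $t^K$ agree automatically, so (10) consists of $K-1$ equations. They hold at $\mathbf r$. The coefficient of $t$ gives $\sum(1+\varepsilon_k)u_k=0$, which is $(\star)$.

On $\Gamma\cap\Omega$, equations (8) and (10) give
$$H_z=H-\Big(\sum_k\varepsilon_k(b_k-b_k^\circ)\Big)Q-\Big(\sum_k\varepsilon_k(a_k-a_k^\circ)\Big)Q^\#.$$
Let $D(z)=\max_{|t|=1}|H_z/H-1|$. If $D(z)<1$, then $H_z$ has no zero on the circle, so $z\in\mathbb D^K$. For $\varepsilon=0$ we have $D=0$, and Lemma 5 applies. In general, (7) gives
$$D(z)\le2M\|\varepsilon\|\,(4+\|z-\mathbf r\|).\tag{11}$$

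Assume $D(z)\le1$. We bound $\|z-\mathbf r\|$ independently of $K$. On the circle,
$$|F_z|\le2|H_z|\le4|H|\le C|F_{\mathbf r}|,\qquad C=\frac4{1-r}.$$
The maximum principle, applied inside and outside the disc, gives $|F_z|\le C\max(|F_{\mathbf r}|,|F_{\mathbf r}^\#|)$ everywhere.

Substitute $t=-1+1/w$ and multiply by $|w|^K$. The two products on the right become $\prod|1-(1-r_k)w|$ and $\prod|r_k+(1-r_k)w|$. Since $1-r_k\le R_k$,
$$\prod_k|1+(z_k-1)w|\le Ce^{R|w|}.$$
Let $d_1\ge d_2\ge\cdots$ be the numbers $|z_k-1|$. Jensen's formula on $|w|=j/R$ gives $(jd_j/R)^j\le Ce^j$. Thus $d_j\le CeR/j$, and
$$\|z-\mathbf r\|\le\frac{\pi}{\sqrt6}CeR+R\le\frac{15R}{1-r}.$$

Since $R\ge1-r$, inequalities (9) and (11) now give $D(z)\le38/40$. So on $\Gamma\cap\Omega$ the continuous function $D$ takes no value in $(38/40,1]$. As $D(\mathbf r)=0$, it stays below 1 on every path from $\mathbf r$. Apply Lemma 5. ∎

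### 5.2 Weights that form a polygon

**Proposition 7.** Fix $K\ge3$. Consider a sequence of power vectors and tight points such that
$$\min_kR_k\to\infty,\qquad\frac{m_k}{\sum_jm_j}\to\mu_k\in(0,\tfrac12)\quad\text{for all }k.$$
Then all but finitely many of these points are achievable.

*Proof.* Far enough along the sequence there are angles $\phi_k\in(0,\pi)$ with
$$\sum_k\phi_k=\pi,\qquad m_k\propto\sin\phi_k.$$
They describe the polygon with sides $m_k$ inscribed in a circle. To find them, let $m_1$ be the largest weight and put $\phi_k=\arcsin((m_k/m_1)\sin\phi_1)$ for $k\ge2$. The sum of the angles is below $\pi$ for small $\phi_1$. It is above $\pi$ for $\phi_1$ slightly less than $\pi$, because $\sum_{k\ge2}m_k>m_1$.

The angles stay bounded away from 0. Otherwise, along a subsequence, all the sines would tend to 0. One angle would then tend to $\pi$ and the others to 0, which forces some $\mu_k=1/2$.

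Let $z^\pm=(e^{\pm\mathrm i\phi_k}z_k)_k$. Both vectors have coordinate product $-\tau$. Put $E=H_{\mathbf r^+}-H_{\mathbf r^-}$ and define $\Gamma$ by
$$F_{z^+}-F_{z^-}=E-\tau E^\#.$$
Again these are $K-1$ equations, and they hold at $\mathbf r$. The coefficient of $t$ gives $2\mathrm i\sum_ku_k\sin\phi_k=0$, which is $(\star)$. Applying $f\mapsto(f+\tau f^\#)/(1-|\tau|^2)$ gives
$$H_{z^+}-H_{z^-}=E\qquad\text{on }\Gamma\cap\Omega.\tag{12}$$
Along the sequence $\mathbf r\to0$, so $E\to0$.

We claim that eventually $\Gamma\cap\Omega\subset\mathbb D^K$. If not, pass to a subsequence with points $z\in\Gamma\cap\Omega$ such that $|z_l|=1$ for a fixed $l$. We may assume that $z\to\zeta$ and that the angles converge.

In the limit $F_{\zeta^+}=F_{\zeta^-}$, so $\zeta_k^+=\zeta^-_{\sigma(k)}$ for some permutation $\sigma$. On the cycle of $\sigma$ containing $l$, all $|\zeta_k|$ equal 1. Multiplying the relations around this cycle shows that its angles sum to a multiple of $\pi$. The cycle therefore contains every index. Thus $\zeta$ is on the torus. The points $\zeta_k^+$ are distinct, because $\zeta^+_{\sigma(k)}=e^{2\mathrm i\phi_{\sigma(k)}}\zeta_k^+$.

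Pass to a further subsequence on which the limits
$$q_k=\lim\frac{1-|z_k|^2}{1-|\tau|^2}$$
exist. Then $\sum q_k=1$ and $q_l=0$. Expand $\tau F_z^\#=\prod_k\big(t+z_k-(1-|z_k|^2)t\big)$ to first order in the numbers $1-|z_k|^2$. Applied to $z^\pm$, this gives
$$H_{z^\pm}\to tF_{\zeta^\pm}(t)\sum_k\frac{q_k}{t+\zeta_k^\pm}.$$
By (12) the two limits agree. Comparing residues of the two sums gives $q_k=q_{\sigma(k)}$. Hence every $q_k$ equals $1/K$, contradicting $q_l=0$.

This proves the claim, and Lemma 5 applies. ∎

### 5.3 Three users

**Proposition 8.** Let $K=3$ and $s=m_1+m_2+m_3$. A tight point is achievable if
$$\sigma_k:=1+s-2m_k-m_0>0\qquad(k=1,2,3).$$

*Proof.* Define $\Gamma$ by $(\star)$ and $\sum m_kz_k=\tau+m_0$. It contains $\mathbf r$.

For $z_1=w\ne0$ put $\gamma=m_0-m_1w$ and $\gamma'=m_0-m_1/w$. The two equations become
$$(m_2-\gamma'z_2)z_3=1/w-m_3z_2,\qquad(m_3-wz_2)z_3=\gamma-m_2z_2.$$
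Eliminating $z_3$ gives
$$A(w)z_2^2-B(w)z_2+A(1/w)=0,\tag{13}$$
where $A(w)=m_2\gamma'-m_3w$ and $B(w)=\gamma\gamma'+m_2^2-m_3^2-1$.

The expression $4A(w)A(1/w)-B(w)^2$ is a real polynomial $\Delta(x)$ of degree at most two in $x=(w+1/w)/2$. At $w=\pm1$ it equals
$$[(m_3-w)^2-(\gamma-m_2)^2]\,[(\gamma+m_2)^2-(m_3+w)^2].$$
Therefore
$$\Delta(1)=(s-1-m_0)\,\sigma_2\sigma_3\,(\sigma_1+2m_0),$$
$$\Delta(-1)=(s-1+m_0)\,\sigma_1(\sigma_2+2m_0)(\sigma_3+2m_0).$$
Both values are positive. Indeed $m_0>0$, and
$$s-1-m_0=\sum_km_k(1-a_k^\circ-b_k^\circ)>0,$$
because $a_k^\circ+b_k^\circ=(r_k+r/r_k)/(1+r)<1$.

At $w=r_1$, equation (13) has the real root $r_2$, so $\Delta(\cosh R_1)\le0$. Thus $\Delta$ has a root greater than 1. Having degree at most two, it must be positive throughout $[-1,1]$.

For $|w|=1$ we now have $A(1/w)=\overline{A(w)}$, $B$ real, and $B^2<4|A|^2$. Both roots of (13) then have modulus 1. So on $\Gamma$, $|z_1|=1$ implies $|z_2|=1$.

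The hypotheses are symmetric in the users, so any unimodular coordinate forces $z$ onto the torus. Apply Lemma 5. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2

The inclusion is Proposition 3. For $m>0$ put $R_k(m)=\frac12\ln(1+P_k/m^2)$, and consider
$$m\sum_k\sinh R_k(m)-\sinh\sum_kR_k(m).$$
The first term equals $\frac12\sum g_k(R_k(m))$ and is bounded, so the difference is negative for small $m$. It is positive for large $m$, because $\sinh R/\sum\sinh R_k\to1$. A zero gives $\mathbf R^\circ$, which is achievable by Proposition 6.

Let $K\ge3$ and take $Q(t)=t$. By continuity, (9) holds at all tight points near $\mathbf R^\circ$.

Along a ray from the origin, the right side of (2) minus the left side is strictly concave, initially positive and eventually negative. So each ray with positive entries contains exactly one tight point, which depends continuously on the ray. Every point of $\mathcal O$ near $\mathbf R^\circ$ is therefore a scaled-down achievable point. ∎

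### Proof of Theorem 1

**Upper bound.** Maximize the strictly concave function $\sum g_k(R_k)$ subject to $\sum R_k=R$. Since $g_k'(0+)=\infty$, the unique maximizer has $g_k'(R_k)=\kappa$ for a common $\kappa$. This means
$$P_k=\kappa^2e^{2R_k}(e^{2R_k}-1),\qquad g_k(R_k)=\kappa(e^{2R_k}-1),\qquad m_k=\kappa e^{R_k}.\tag{14}$$
The first equation is (1), and it makes $\kappa\mapsto R$ a decreasing bijection of $(0,\infty)$.

The maximum value is a bounded concave function of $R$ that vanishes at 0 with infinite slope. It therefore crosses $2\sinh R$ exactly once for $R>0$. Hence $\mathbf R^*$ is well defined, is continuous in $\mathbf P$, and is the unique point of largest sum in $\mathcal O$. Proposition 3 gives $C_{\rm sum}\le C^*$.

We also have
$$\tfrac12\ln(1+P)\le C^*\le\ln(1+P).\tag{15}$$
The left side is the sum capacity without feedback. For the right side, (2) gives $2\sinh R\le\sqrt{2PR}\le\sqrt{2P\sinh R}$, so $e^R-1\le2\sinh R\le P$.

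**The gap.** We claim that for $a,x\ge0$,
$$\sqrt{(e^{2a}-1)(1-e^{-2x})}\le\tfrac{17}8\sinh a+\tfrac34(x-a).\tag{16}$$
Put $w=e^a$ and $y=w-\frac14$. By the AM–GM inequality and $e^v\ge1+v$, the left side is at most
$$\frac{w^2-1}{2y}+\frac y2-\frac y2e^{-2x}\le w-\frac{15}{32y}-\frac38\Big(1+\ln\frac{4y}3\Big)+\frac34x.$$
Subtract this from the right side of (16). The result is
$$\ell(w)=\frac w{16}-\frac{17}{16w}+\frac{15}{8(4w-1)}+\frac38+\frac38\ln\frac{4w-1}3-\frac34\ln w.$$
We have $\ell(1)=0$, and for $w\ge1$,
$$16w^2(4w-1)^2\ell'(w)=(4w^2-13w+7)^2+34w-32>0.$$
This proves (16).

Let $\mathbf R^\circ$ have sum $R$ and common weight $m$. Tightness gives $m\le\sinh R/R$. Put $\eta=C^*-R\ge0$. Apply (16) with $a=R_k^\circ$ and $x=R_k^*$, multiply by $m$, and sum over $k$:
$$2\sinh R+2\eta\cosh R\le2\sinh(R+\eta)\le\tfrac{17}8\sinh R+\tfrac34m\eta.$$
Hence $\eta\,\big(\coth R-\frac3{8R}\big)\le\frac1{16}$. Moreover
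$$R\coth R=R+\frac{2R}{e^{2R}-1}\ge R+e^{-2R}\ge\tfrac34R+\tfrac38,$$
since the minimum of $R/4+e^{-2R}$ is $(1+\ln8)/8>3/8$. Thus $\eta\le1/12$. As $\mathbf R^\circ$ is achievable, the lower bound follows.

In the remaining parts, $\mathbf R=\mathbf R^*$.

**(a)** By (14), $P_k/R_k$ increases with $R_k$. Together with (15), this gives
$$\frac{\max_kR_k}R\le\frac{\max_kP_k}P\le\frac c{R^4},\qquad R>\tfrac13.$$
For small $c$ we therefore have $\max R_k\le27c\le1/20$. By (14) we may take $\varepsilon_k=e^{R_k}-1\le2R_k$. Then
$$\|\varepsilon\|R\le2R\sqrt{R\max_kR_k}\le2\sqrt c.$$

It remains to find $Q$ with $M$ bounded by an absolute constant. Greedily choose three disjoint sets of users $A_1,A_2,A_3$, each with total rate in $[1/20,1/10]$. Put
$$B_j(t)=\prod_{k\in A_j}\frac{t+r_k}{1+r_kt},\qquad\rho_j=B_j(0)\in[e^{-1/10},e^{-1/20}],$$
and
$$Q=F_{\mathbf r}^\#\,\frac{(B_1-\rho_1)(1-\rho_2B_2)(1-\rho_3B_3)}{B_1'(0)(1-\rho_2^2)(1-\rho_3^2)}.$$
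This is a polynomial with $Q(0)=0$ and $Q'(0)=1$. Its degree is at most $K-2$, because $B_j(\infty)=1/\rho_j$.

On the circle $|B_j|=1$. Also $B_1'(0)=2\rho_1\sum_{k\in A_1}\sinh R_k\ge\rho_1/10$. So $M$ is bounded by an absolute constant. Since $1-r\ge1-e^{-1/3}$, condition (9) holds when $c$ is small enough.

**(b)** At equal powers the weights in (14) are equal. By continuity, (9) holds nearby with $Q(t)=t$.

**(c)** As $\lambda\to\infty$, (15) gives $R\to\infty$. By (14), the ratios of the numbers $e^{2R_k}(e^{2R_k}-1)$ do not depend on $\lambda$. So every $R_k\to\infty$, and
$$m_j/m_k=e^{R_j-R_k}\to(p_j/p_k)^{1/4}.$$
Under the stated inequality, Proposition 7 applies along every sequence $\lambda\to\infty$. This gives $C_{\rm sum}=C^*$ for all large $\lambda$.

Now assume the reverse inequality. Since $K\ge3$, we have $\kappa=2\sinh R/\sum(e^{2R_k}-1)\to\infty$, so every $m_k\to\infty$. Because $\sqrt{P_k}e^{-R_k}=m_k\sqrt{1-r_k^2}$, condition (3) fails for large $\lambda$. The compact set $\mathcal C\subseteq\mathcal O$ then misses the unique sum-rate maximizer of $\mathcal O$. Hence $C_{\rm sum}<C^*$.

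**(d)** By (14), $m_0=3\kappa-r$ and $m_1$ is the largest weight. The stated inequality is exactly $\sigma_1>0$, and $\sigma_2,\sigma_3\ge\sigma_1$. Apply Proposition 8. ∎

## 7. What remains open

The constant $c$ obtained above is very small, and the threshold $\lambda_0$ comes from a compactness argument. Outside cases (a)–(d), Theorem 1 determines the sum capacity only to within 1/12 nat, about 0.12 bit. Part (c) shows that a different exact formula is needed when one user dominates. The rest of the boundary of the capacity region for $K\ge3$ also remains open.
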